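# A short proof that fiberwise homogeneous fibrations of spheres are Hopf fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuchi proved that a fibration of a round sphere by subspheres is a Hopf fibration if its symmetry group is transitive on the set of fibers. His proof goes case by case and relies on three classification theorems. We give one short argument for all dimensions that uses none of them. It starts from the observation that a group transitive on the fibers must be transitive on the sphere itself.

## 1. Introduction

Let $\mathbb D=\mathbb C$ or $\mathbb H$ with $m\ge1$, or let $\mathbb D=\mathbb O$ with $m=1$. The subspaces
$$\{(u_0w,\dots,u_mw):w\in\mathbb D\}\subset\mathbb D^{m+1},\qquad\text{where the first nonzero }u_i\text{ equals }1,\tag{1}$$
cut the unit sphere into great subspheres. A *Hopf fibration* is any fibration isometric to one of these. A fibration of the round sphere $S^n$ is *fiberwise homogeneous* if any fiber can be carried to any other by an isometry of $S^n$ that takes fibers to fibers.

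**Previous results.** Fibrations by parallel great spheres are Hopf fibrations, by work of Wong, Wolf, Escobales and Ranjan [Won, Wol, E, R]. Gromoll–Grove and Wilking [GG, Wi] extended this to parallel smooth fibers. Nuchi [N] replaced parallelism by symmetry. He proved that every fiberwise homogeneous $C^1$ fibration of $S^{2m+1}$ by circles, of $S^{4m+3}$ by 3-spheres, or of $S^{15}$ by 7-spheres is a Hopf fibration.

His proof is the only one I know of. It computes the cohomology ring of the base and then uses:

- the classification of homogeneous spaces with that cohomology ring [B1, 7.50];
- the classification of compact groups transitive on spheres and projective spaces, due to Montgomery–Samelson, Borel and Onishchik (see [On]);
- the table of low-dimensional irreducible representations in [AVE].

It finishes with a three-case analysis of real, complex and quaternionic tensor products, followed by four separate geometric cases.

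**What is new.** We give a uniform proof that needs none of these classifications, no cohomology ring, and none of the theorems on parallel fibers. It proves the following statement, which contains Nuchi's theorem.

> **Theorem.** Let $\pi:S^n\to B$ be a continuous map onto a Hausdorff space, whose fibers are connected manifolds of odd dimension $k<n$. If the partition of $S^n$ into fibers is fiberwise homogeneous, then it is a Hopf fibration.

We do not assume that $\pi$ is differentiable, that the fibers are spheres, or that $(n,k)$ is one of the Hopf pairs. A closing remark also removes the assumption that $k$ is odd.

**Tools.** Besides homotopy lifting and the mod 2 degree, we use the following textbook facts.

1. *Maximal tori* [BtD]. In a compact connected Lie group, maximal tori are conjugate and contain the center. The Lie algebra is $\mathfrak t\oplus\bigoplus\mathfrak g_\alpha$, where the root planes $\mathfrak g_\alpha$ are pairwise inequivalent irreducible $T$-modules, each generating a copy of $\mathfrak{su}(2)$. In particular, dimension and rank have the same parity. In rank one the Lie algebra is $\mathbb R$ or $\mathfrak{su}(2)$.
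2. *Weights* [BtD]. An irreducible complex $\mathfrak{su}(2)$-module of dimension $r$ has $r$ distinct weights. The only irreducible real $\mathfrak{su}(2)$-module of dimension 4 is $\mathbb C^2$. A highest weight vector spans its weight space in the submodule it generates.
3. *Submersions* [ON]. A Riemannian submersion maps a geodesic that starts perpendicular to a fiber to a geodesic.
4. *Hurwitz's theorem* [CS, Ch. 6]. A finite-dimensional real algebra with a unit and a multiplicative Euclidean norm is isometrically isomorphic to $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. We use this only in the last step, to name an algebra that we have already constructed.

**Credit for ideas.** Lemma 1 adapts the classical homotopy-lifting proof that the Hopf map is essential. The Weyl-conjugacy of weights in Lemma 2(b) is known for transitive actions on spheres; see [GLR]. The computation in Lemma 4 is the Koszul formula for Killing fields, as in Bérard-Bergery's theorem on homogeneous fibrations [B2, 9.80]. Section 5 is a version of the classical passage from isoclinic subspaces to normed algebras [Won, Wol]. All of these steps are proved below.

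## 2. The symmetry group is transitive on the sphere

Put $V=\mathbb R^{n+1}$. The isometries that permute the fibers are those that preserve the closed set $\{(y,y'):\pi(y)=\pi(y')\}$, so they form a compact group. Let $G$ be its identity component. Then $G$ has finitely many orbits on the connected space $B$. These orbits are closed, so there is only one.

Fix $x\in S^n$ and let $F$ be the fiber through $x$. Let $H\subset K\subset G$ be the stabilizers of $x$ and of $F$. Then $B=G/K$ is a connected manifold with more than one point.

**Lemma 1.** *$G$ is transitive on $S^n$.*

*Proof.* The restriction of $\pi$ to the orbit $M=Gx$ is the fiber bundle $G/H\to G/K$. Suppose that $M$ misses a point of $S^n$. The complement of that point is contractible, so $\pi|_M$ is homotopic to a constant. Lift this homotopy to the bundle $M\to B$, starting from $\mathrm{id}_M$. The lift deforms $\mathrm{id}_M$ to a map into a single fiber. That map is not surjective, so its mod 2 degree is 0. But the identity of the closed manifold $M$ has degree 1, a contradiction. ∎

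It follows that $V$ is an irreducible real $G$-module, that $F=Kx$, and that $\pi$ is the smooth map $G/H\to G/K$.

Fix an $\mathrm{Ad}$-invariant inner product on $\mathfrak g\subset\mathfrak{so}(V)$, and put
$$\mathfrak m=\mathfrak k^\perp,\qquad W=\mathbb Rx+\mathfrak kx .$$
The map $X\mapsto Xx$ sends $\mathfrak g$ onto $x^\perp$, and its kernel is $\mathfrak h\subset\mathfrak k$. Hence it is injective on $\mathfrak m$, and
$$V=W\oplus\mathfrak mx,\qquad\dim W=k+1.\tag{2}$$

## 3. The weights

The irreducible real modules of a torus have dimension at most 2. So a maximal torus of $G$ has a subtorus of codimension at most 1 that fixes a unit vector. All point stabilizers are conjugate to $H$, so $\operatorname{rank}H\ge\operatorname{rank}G-1$. Since $\dim K-\dim H=k$ is odd, we also have $\operatorname{rank}K>\operatorname{rank}H$. Therefore
$$\operatorname{rank}G=\operatorname{rank}K=\operatorname{rank}H+1 .$$

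Choose a maximal torus $T_0$ of $H$ and a maximal torus $T\supset T_0$ of $K$. Then $T$ is maximal in $G$ and fixes no unit vector. Write $V_\mu$ for the weight spaces of $T$ in $V_{\mathbb C}=V\otimes\mathbb C$.

**Lemma 2.**

*(a) $x=z+\bar z$, where $z\in V_\lambda$ for some weight $\lambda\ne0$.*

*(b) Every weight is Weyl-conjugate to $\lambda$ or $-\lambda$. In particular, all weights have the same length.*

*(c) Every weight has multiplicity one.*

*Proof.* (a) Let $U\ni x$ be the subspace of $V$ fixed by $T_0$, and let $L$ be the identity component of the centralizer of $T_0$ in $G$. The torus $T$ acts on $U$ with no nonzero fixed vector, so $\dim U$ is even. Taking $T_0$-fixed vectors in the surjection $\mathfrak g\to x^\perp$ gives $\mathfrak lx=U\cap x^\perp$. So the orbit $Lx$ is open and closed in the unit sphere of $U$, and hence is the whole sphere.

The group $L/T_0$ has rank one. So either $\dim U=2$, or $U$ is the module $\mathbb C^2$ of $\mathfrak{su}(2)$. In both cases $U_{\mathbb C}$ has just two weights $\pm\lambda$, which proves (a).

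(b) Let $\mu$ be a weight, and choose a unit vector $y=u+\bar u$ with $u\in V_\mu$. It is fixed by a subtorus $T_1\subset T$ of codimension one. Choose $g\in G$ with $gy=x$. After multiplying $g$ on the left by an element of $H$, we have $gT_1g^{-1}=T_0$. Now $gTg^{-1}$ and $T$ are both maximal tori of $L$. After multiplying $g$ on the left by an element of $L$, we have $gTg^{-1}=T$ and $gy\in U$. Thus $g$ carries $\mu$ to $\pm\lambda$.

(c) By (b) it suffices to treat $\lambda$. Choose the positive roots $\alpha$ so that $\langle\lambda,\alpha\rangle\ge0$. Then $\lambda+\alpha$ is too long to be a weight, so $z$ is a highest weight vector. The complex submodule $Z$ that it generates therefore satisfies $Z\cap V_\lambda=\mathbb Cz$. If $Z=V_{\mathbb C}$, we are done.

Otherwise $V_{\mathbb C}=Z\oplus\bar Z$, because $Z\cap\bar Z$ and $Z+\bar Z$ are complexifications of submodules of $V$. Let $r_\theta$ act by $e^{i\theta}$ on $Z$ and by $e^{-i\theta}$ on $\bar Z$. This map preserves $V$ and commutes with $G$, and $r_\theta x\in Tx\subset F$. Hence $r_\theta(gx)\in gF$ for all $g\in G$. That is, $r_\theta$ moves each point of $S^n$ within its own fiber.

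By the definition of $G$, the circle $\{r_\theta\}$ lies in $G$. It is central, so it lies in $T$. Thus $r_\theta$ acts on all of $V_\lambda$ by the same scalar $e^{i\theta}$ as on $z$. This gives $V_\lambda\subset Z$, so $V_\lambda=\mathbb Cz$. ∎

We record two consequences. By (c), $V$ is an orthogonal sum of pairwise inequivalent irreducible $T$-modules, and every $T$-invariant subspace is a sum of some of them. Hence:
$$T\text{-invariant subspaces of }V\text{ that meet only in }0\text{ are orthogonal.}\tag{3}$$

Next, let $\mathfrak g_\alpha$ be a root plane. Identify the $\mathfrak{su}(2)$ that it generates with the imaginary quaternions, so that $\mathbf i$ corresponds to some $A\in\mathfrak t$, and $\mathbf j,\mathbf k$ correspond to a basis $X,Y$ of $\mathfrak g_\alpha$. Call $X,Y$ a *standard basis*.

The weights of an irreducible $(\mathfrak t+\mathfrak g_\alpha)$-summand of $V_{\mathbb C}$ are distinct and lie on a line. By (b) they also lie on a sphere, so there are at most two of them. On each summand, then, $A,X,Y$ either vanish or multiply like $\mathbf i,\mathbf j,\mathbf k$. As operators on $V$, they therefore satisfy
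$$XY=A,\qquad XA=-Y,\qquad YA=X,\qquad X^2=Y^2=A^2,\tag{4}$$
and $-A^2$ is an orthogonal projection.

## 4. The fibers are parallel great spheres

Since $T\subset K$, each root plane lies in $\mathfrak k$ or in $\mathfrak m$, and $\mathfrak m$ is a sum of root planes.

**Lemma 3.** *The sum $V=W\oplus\bigoplus_{\mathfrak g_\alpha\subset\mathfrak m}\mathfrak g_\alpha x$ is orthogonal.*

*Proof.* The sum is direct by (2). By (3), it suffices to show that the summands are $T$-invariant.

By Lemma 2(a), $P=\mathbb Rx+\mathfrak tx$ is a $T$-invariant plane. Take any root plane $\mathfrak g_\alpha$, with $A,X,Y$ as above. Either $AP=0$, or $P$ is spanned by $x$ and $Ax$. In both cases (4) gives $\mathfrak g_\alpha x=\mathfrak g_\alpha P$, which is $T$-invariant. So $W=P+\sum_{\mathfrak g_\alpha\subset\mathfrak k}\mathfrak g_\alpha x$ is $T$-invariant as well. ∎

**Lemma 4.** *$F$ is the unit sphere of $W$.*

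*Proof.* For an operator $Q$ on $V$, put $\varphi(Q)=\langle Qx,x\rangle$. Since $\mathfrak kx\perp\mathfrak mx$, the function $\varphi$ vanishes on the product of an element of $\mathfrak k$ and an element of $\mathfrak m$, in either order. Let $C,D\in\mathfrak k$ and $X\in\mathfrak m$. Since $[\mathfrak k,\mathfrak m]\subset\mathfrak m$, the function $\varphi$ vanishes on
$$[X,C]D+C[X,D]+[C,D]X=XCD-DCX=XCD+(XCD)^{\mathsf T}.$$
Hence $\langle CDx,Xx\rangle=0$, so $CDx\in(\mathfrak mx)^\perp=W$. This shows that $\mathfrak kW\subset W$. The connected orbit $F=Kx$ therefore lies in the unit sphere of $W$. Both are closed connected $k$-manifolds, so they are equal. ∎

Give $\mathfrak m$ the Euclidean norm $\|X\|=|Xx|$.

**Lemma 5.** *For every $w\in F$, the map $e_w:X\mapsto Xw$ is an isometry of $\mathfrak m$ onto $W^\perp$.*

*Proof.* For $w=x$ this is Lemma 3 and the definition of the norm. For $w=gx$ with $g\in K$, we have $e_w=g\circ e_x\circ\mathrm{Ad}(g^{-1})$. The compact group $K$ preserves $W^\perp$ and $\mathfrak m$, and acts on each with determinant $\pm1$. So $e_w:\mathfrak m\to W^\perp$ is a volume-preserving isomorphism.

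Let $X,Y$ be a standard basis of a root plane in $\mathfrak m$. The projection $-X^2=-Y^2=-A^2$ preserves $W$, because $A\in\mathfrak k$. It has no kernel in $W$, because $\langle-X^2w,w\rangle=|Xw|^2\neq0$ for all $w\in F$. So it is the identity on $W$, and
$$|Xw|=|Yw|=1\qquad\text{for all }w\in F.$$
Also $\langle Xx,Yx\rangle=-\langle Ax,x\rangle=0$. By Lemma 3, the standard bases together form an orthonormal basis of $\mathfrak m$.

The map $e_w$ sends this basis to unit vectors that span a parallelepiped of volume 1. Such vectors are orthonormal, by the equality case of Hadamard's inequality. ∎

## 5. Identifying the fibration

Call the linear span of a fiber a *line*. The lines are the subspaces $gW$ with $g\in G$, and each nonzero vector lies in exactly one of them.

For $g\in K$, Lemma 5 gives $\|gXg^{-1}\|=|Xg^{-1}x|=\|X\|$. So our norm on $\mathfrak m=T_{\pi(x)}B$ extends to a $G$-invariant metric on $B$, for which $\pi$ is a Riemannian submersion.

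Let $X\in\mathfrak m$ be a unit vector and let $w\in F$. The great circle $t\mapsto(\cos t)\,w+(\sin t)\,Xw$ starts perpendicular to $F$. It therefore projects to the geodesic of $B$ with initial velocity $X$, which does not depend on $w$. For each $t$, the great $k$-sphere $(\cos t+X\sin t)F$ thus lies in one fiber, and so equals it. Consequently,
$$(1+X)W\text{ and }XW\text{ are lines, for every nonzero }X\in\mathfrak m.\tag{5}$$

In particular, $W^\perp=\mathfrak mx$ is a union of lines. By homogeneity, so is the orthogonal complement of every line. We can therefore choose lines one after another to get an orthogonal decomposition
$$V=W\oplus W_1\oplus\dots\oplus W_m,\qquad m\ge1 .$$
Choose unit vectors $E_i\in\mathfrak m$ with $E_ix\in W_i$. By (5) and Lemma 5, $E_i$ maps $W$ isometrically onto $W_i$. Use these maps to identify $V$ with $W^{m+1}$.

For $u\in W$, let $X$ be the unique element of $\mathfrak m$ with $Xx=E_iu$. Then $XW\subset W_i$ by (5), so we can define a bilinear product $*_i$ on $W$ by
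$$Xw=E_i(u*_iw).$$
The vector $x$ is a two-sided unit for this product, and $|u*_iw|=|u|\,|w|$ by Lemma 5. In these terms, (5) says that the subspaces
$$\{(\varepsilon w,\;u_1*_1w,\;\dots,\;u_m*_mw):w\in W\},\qquad\varepsilon\in\{0,1\},\ u_i\in W,\tag{6}$$
are lines whenever they are nonzero.

Suppose that $m\ge2$. Take $i\ne j$ and $u,v\in W$ with $v\ne0$. By (6), the subspaces
$$\{(w,\;u*_jw):w\in W\}\qquad\text{and}\qquad\{(v*_iw,\;(u*_jv)*_jw):w\in W\}$$
of $W_i\oplus W_j$ are lines. Both contain $(v,\,u*_jv)$, so they coincide. This means that
$$u*_j(v*_iw)=(u*_jv)*_jw\qquad\text{for all }w\in W.$$
Taking $u=x$ shows that $*_i=*_j$. The identity then says that this common product is associative.

So for every $m$ we have a single normed algebra $W$ with unit, of dimension $k+1\ge2$, and it is associative if $m\ge2$. By Hurwitz's theorem it is $\mathbb C$ or $\mathbb H$, or it is $\mathbb O$ and $m=1$. By (6), every subspace (1) is a line. These subspaces cover $V$, so there are no other lines. The fibration is therefore a Hopf fibration, and the Theorem is proved. ∎

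**Remark.** The Theorem holds for all $0<k<n$. The parity of $k$ was used only to show that $\operatorname{rank}K>\operatorname{rank}H$, and this can be seen in another way. After Lemma 1, the tangent spaces of the fibers form a vector bundle on $S^n$, which is trivial over the complement of a point. So $F=K/H$ is parallelizable and $\chi(F)=0$. By the theorem of Hopf and Samelson [HS], equal ranks would give $\chi(K/H)>0$.
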